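\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}

\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title[Deep boundary zeros of linear combinations]
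{Deep boundary zeros of linear combinations:\\
the sharp exponent and the sharp smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f_0,\dots,f_n$ be linearly independent holomorphic functions on the unit
disk that are $O((1-|z|)^{-\be})$, and put $\ga=n\be+n(n+1)/2$. Dyakonov proved
that, at almost every boundary point, no nontrivial linear combination of them
is nontangentially $o((1-|z|)^\ga)$. He asked whether $\ga$ is optimal. We show
that, unless $(n,\be)=(1,0)$, even the decay
$O((1-|z|)^\ga|\log(1-|z|)|^c)$ is almost everywhere impossible for an explicit
$c>0$. With a larger $c$, such decay can occur at every boundary point. Thus
$\ga$ is optimal for all $n$ and $\be$. We also extend Dyakonov's theorem on the
singular factors of linear combinations from $H^1_n$ to all functions whose
derivatives up to order $n$ lie in the Nevanlinna class, and we show that no
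lower order of smoothness suffices.
\end{abstract}

\maketitle

\section{Introduction}

According to the Lusin--Privalov theorem, a non-null holomorphic function on the
unit disk $\D$ can tend to zero nontangentially only on a null subset of
$\T:=\partial\D$. Suppose now that we have several functions, and that we may
choose a new linear combination of them at each point of $\T$. It is then easy
to make the combination vanish, and the question becomes how fast it can vanish.

Fix an integer $n\ge1$ and a number $\be\ge0$. Let $X_\be$ be the space of
holomorphic functions on $\D$ that are $O((1-|z|)^{-\be})$. This is the
Korenblum class $A^{-\be}$ if $\be>0$, and $H^\infty$ if $\be=0$. Throughout,
$$\nu:=\frac{n(n+1)}2,\qquad \ga:=n\be+\nu.$$
A \emph{Stolz angle} at $\ze\in\T$ is a set
$\{z\in\D:|\ze-z|\le M(1-|z|)\}$ with $M>1$. The following result is due to
Dyakonov \cite[Theorem 2.1]{D}.

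\begin{tha}
Let $f_0,\dots,f_n\in X_\be$ be linearly independent. For almost every
$\ze\in\T$, no nontrivial linear combination of the $f_j$'s is
$o((1-|z|)^\ga)$ in a Stolz angle at $\ze$.
\end{tha}

The polynomials $(z-\ze)^n$ show that $\ga$ cannot be replaced by a number less
than $n$. This settles the case $(n,\be)=(1,0)$. In all other cases, the
optimality of $\ga$ was left open in \cite{D}.

A second theorem from the same paper \cite[Theorem 4.2]{D} concerns boundary
zeros of infinite order. Here $H^p_n:=\{f:f^{(n)}\in H^p\}$.

\begin{thb}
Let $f_0,\dots,f_n\in H^1_n$ be linearly independent. The singular inner factors
of their nontrivial linear combinations all divide one singular inner function.
\end{thb}

Dyakonov asked whether $H^p_n$ with $p<1$ would do, and what the optimal
smoothness assumption is. We know of no later progress on either problem.

In Section 2, we strengthen Theorem A by allowing a positive power of
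$\log\frac1{1-|z|}$ in the decay condition. In Section 3, we show that a larger
power permits the exceptional set to be the whole circle. So the exponent $\ga$
is always optimal, and the critical decay is determined up to the power of the
logarithm. We do not find the exact value of that power. In Section 4, we prove
Theorem B for every $p>0$, and indeed for the Nevanlinna class. We also show that
it fails as soon as the $n$th derivatives are allowed any unbounded radial
majorant.

As in \cite{D}, the central object is the Wronskian
$W(F)=\det(F,F',\dots,F^{(n)})$ of the column $F=(f_0,\dots,f_n)^T$. We often use
the identity $W(hF)=h^{n+1}W(F)$ for scalar $h$. The construction in Section 3
borrows two devices from the theory of minimal surfaces. One is the
L\'opez--Ros deformation, which multiplies one function and divides another by
the same factor, as in Nadirashvili's work \cite{N}. The other is the gluing of
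rapidly oscillating corrections along the boundary, known as the
Riemann--Hilbert method. Both are surveyed in \cite{AF}. That $\ga$ might be
optimal for $n=1$ was suggested by the formula of Deroin and Dujardin \cite{DD}
for the Lyapunov exponent of a projective structure. No result from these three
papers is used in the proofs.

\section{Large analytic functions: a logarithm to spare}

We shall be concerned with the condition
\begin{equation}\label{decay}
\sum_{j=0}^n\la_jf_j(z)=O\Big((1-|z|)^\ga\log^c\frac e{1-|z|}\Big).
\end{equation}

\begin{thm}\label{upper}
Let $f_0,\dots,f_n\in X_\be$ be linearly independent, and let
$$0\le c<c_0:=\frac{\ga(\ga+\be-1)}{2\ga+\be}.$$
For almost every $\ze\in\T$, no nontrivial linear combination of the $f_j$'s
satisfies \eqref{decay} in a Stolz angle at $\ze$.
\end{thm}

We have $c_0>0$ unless $(n,\be)=(1,0)$. In that case the functions $z-\ze$ show
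that the ``little oh'' in Theorem A is needed.

In this section and the next, we replace $f_j(z)$ by $f_j(e^{iz})$, where
$z=x+iy$. Our functions are then $2\pi$-periodic on the upper half-plane, $y$
plays the role of $1-|z|$, and Stolz angles become cones $|x-\xi|\le My$ with
$\xi\in\R$, $M>0$. We write $D(z,r)$ for an open disk, regard coefficient vectors
$\la$ as rows, and put $\psi(y):=\log^c(e+1/y)$.

Under \eqref{decay} the Wronskian need not tend to zero, so the Lusin--Privalov
theorem is no longer available. The next lemma takes its place.

\begin{lem}\label{window}
Let $0<a\le\frac12$, and let $E\subset\R$ be a compact set of positive measure
and of diameter less than $a$. Put $\delta(x)=\dist(x,E)$ and
$$\Om_s=\{x+iy:\ \delta(x)<say,\ 0<y<1\}.$$
Suppose $W\not\equiv0$ is holomorphic for $y>0$ and $|W|\le C\psi(y)$ on $\Om_8$.
Fix $\eps\in(0,1)$. For every large integer $K$, there is an interval $I$ of
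length $h\in[2^{-2K},2^{-K}]$ such that, with $\tau=hK^{\eps-1}$,
$$\delta\le2a\tau\ \text{ on }I,\qquad
|W|\ge\tfrac12K^{-\eps}\ \text{ on }I\times[\tau,h].$$
\end{lem}

\begin{proof}
Constants in this proof do not depend on $K$.

\emph{Step 1.} For $2^{-3K}\le\tau\le2^{-K}$, put
$$S_\tau=\{x:\ \delta(x)\le a\tau,\ |W(x+i\tau)|\ge K^{-\eps}\}.$$
We claim that $|S_\tau|\ge1/C$. Fix $z_0\in\Om_1$ with $W(z_0)\ne0$. Let $\om$ and
$\om_\tau$ be the harmonic measures at $z_0$ of $\Om_1$ and of
$\Om_1\cap\{y>\tau\}$. Since $\Om_1$ is a Jordan domain with rectifiable
boundary, $\om(E)>0$ by the F.~and M.~Riesz theorem. By the maximum principle,
the base $\{y=\tau\}$ has $\om_\tau$-measure at least $\om(E)$, and
$\om_\tau\le\om$ off the base. Dominated convergence gives
$$\int_{\{y>2^{-3K}\}}\log^+(C\psi(y))\,d\om=o(\log K).$$
Writing $\si=\om_\tau(S_\tau+i\tau)$ and using subharmonicity, we obtain
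$$\log|W(z_0)|\le\big(c\si-\eps(\om(E)-\si)+o(1)\big)\log K.$$
Hence $\si\ge1/C$. Comparison with the half-plane $\{y>\tau\}$ gives
$\si\le C|S_\tau|$, and the claim follows.

\emph{Step 2.} Let $g=K^\eps W$, $g^\#=|g'|/(1+|g|^2)$ and
$U=\Om_4\cap\{2^{-3K}<y<\frac14\}$. Choose a smooth $\chi\ge0$ that equals $1$ on
$U$, is supported in $\Om_8\cap\{2^{-3K-1}<y<\frac12\}$, and satisfies
$|\nabla^i\chi|\le Cy^{-i}$ for $i=1,2$. Then $|\Delta(y\chi)|\le C/y$. Moreover,
$\Delta(y\chi)$ vanishes off a bounded set that meets each vertical line in at
most three segments, on each of which $y$ varies by a factor of at most $2$.
Thus $\iint|\Delta(y\chi)|\le C$. The function $v=\log(1+|g|^2)$ satisfies
$\Delta v=4(g^\#)^2$, and $0\le v\le C\log K$ on the support of $\chi$. By
Green's formula,
\begin{equation}\label{area}
\iint_U y\,(g^\#)^2\le\frac14\iint v\,\Delta(y\chi)\le C\log K.
\end{equation}

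\emph{Step 3.} Put $\ell=K^{1-\eps}$. Consider the dyadic intervals $I$ with
$2^{-2K}\le|I|\le2^{-K}$ that meet $S_{\tau_I}$, where $\tau_I=|I|/\ell$. By Step
1, the sum of their lengths is at least $K/C$.

First discard those $I$ on which $\max\delta>2a\tau_I$. For such an $I$, the set
$\{x\in I:a\tau_I<\delta(x)<2a\tau_I\}$ has measure at least $a\tau_I$. These sets
are pairwise disjoint and lie in a fixed bounded interval. So the discarded
lengths add up to $O(\ell)=o(K)$.

For a remaining $I$, let $U_I\subset U$ be the union of the disks
$D(x+iy,ay/2)$ with $x\in I$ and $\tau_I\le y\le|I|$. We have
$\sum_I|I|\,1_{U_I}\le C\ell y$. By \eqref{area}, the intervals with
$\iint_{U_I}(g^\#)^2>K^{-\eps/2}$ have total length
$O(K^{1-\eps/2}\log K)=o(K)$. Discard these too, and let $I$ be a survivor.

Dufresnoy's inequality \cite[Chapter 6]{H} says that if
$\iint_{D(z,r)}(g^\#)^2\le\pi s$ with $s<1$, then
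$r^2g^\#(z)^2\le s/(1-s)$. Therefore $g^\#\le CK^{-\eps/4}/y$ on
$I\times[\tau_I,|I|]$. Any two points of this rectangle can be joined, through its
top side, by a path with $\int|dz|/y\le1+2\log\ell$. The image of the rectangle
under $g$ thus has spherical diameter $o(1)$. Since $|g|\ge1$ at one of its
points, $|g|\ge\frac12$ at all of them.
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{upper}.}
Put $W=W(F)$; this function is non-null by linear independence. Given $A$ and
$a$, consider the points $\xi\in[0,2\pi]$ for which some unit vector $\la_\xi$
satisfies
\begin{equation}\label{cone}
|\la_\xi F(x+iy)|\le Ay^\ga\psi(y)\qquad(|x-\xi|\le10ay,\ 0<y\le2).
\end{equation}
They form a compact set, and countably many such sets cover the exceptional set.
If the theorem fails, \eqref{cone} therefore holds on a set $E$ as in Lemma
\ref{window}.

Let $\cJ=(F,yF',\dots,y^nF^{(n)})$, so that $|\det\cJ|=y^\nu|W|$. Cauchy's
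estimates give $\|\cJ\|\le Cy^{-\be}$, and also
$|\la_\xi\cJ|\le Cy^\ga\psi(y)$ when $|x-\xi|\le8ay$ and $y<1$. For unit rows $\la$
and $\la'$, Hadamard's inequality yields
\begin{equation}\label{had}
|\det\cJ|\le|\la\cJ|\,\|\cJ\|^n,\qquad
|\la\wedge\la'|\,|\det\cJ|\le|\la\cJ|\,|\la'\cJ|\,\|\cJ\|^{n-1}.
\end{equation}
The first inequality shows that $|W|\le C\psi(y)$ on $\Om_8$. Let $I,h,\tau$ be
given by the lemma. Note that $\psi(y)\le CK^c$ for $y\ge\tau$.

Choose $O(h/\tau)$ points $x_0<x_1<\cdots$ that divide $I$ into pieces of length
at most $a\tau$. Pick $\xi_i\in E$ with $|\xi_i-x_i|\le2a\tau$, and write $\la^i$
for $\la_{\xi_i}$. The second inequality in \eqref{had}, at $x_i+i\tau$, gives
$$|\la^i\wedge\la^{i+1}|\le C\tau^{\ga+\be}K^{2c+\eps}.$$
After multiplying the $\la^i$ by unimodular constants, we have the same bound for
$|\la^{i+1}-\la^i|$. Summation gives
$$|\la^i-\la^0|\le CK^c(qh)^{\ga+\be},\qquad q:=K^{-\kappa},\quad
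\kappa:=\frac{(1-\eps)(\ga+\be-1)-c-\eps}{\ga+\be}.$$
For small $\eps$ we have $0<\kappa<1-\eps$, so that $q\to0$ and $qh\ge\tau$. On the
rectangle $I\times[qh,h]$, it follows from \eqref{cone} that
$$|\la^0F|\le CK^c\big(y^\ga+(qh)^{\ga+\be}y^{-\be}\big)\le CK^cy^\ga.$$

Let $z_1$ be the point at height $\eta h$ above the center of $I$. Fix
$\eta=\eta(\eps)$ so small that, for large $K$, the base of the rectangle has
harmonic measure at least $1-\eps$ throughout $D(z_1,\eta h/2)$. By the
two-constants theorem, $|\la^0F|\le CK^ch^\ga q^{(1-\eps)\ga}$ on this disk.
Cauchy's estimates and \eqref{had} now imply
$$\tfrac12K^{-\eps}\le|W(z_1)|\le CK^{c-(1-\eps)\ga\kappa}.$$
Letting $K\to\infty$ and then $\eps\to0$, we get
$c(\ga+\be)\ge\ga(\ga+\be-1-c)$. This means that $c\ge c_0$, a contradiction.
\quad\qed

\section{Functions with deep zeros at every boundary point}

We now turn to the opposite direction.

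\begin{thm}\label{lower}
For all $n\ge1$ and $\be\ge0$, there are a number $c=c(n,\be)$ and linearly
independent functions $f_0,\dots,f_n\in X_\be$ with the following property. For
every $\ze\in\T$, some nontrivial linear combination of the $f_j$'s satisfies
\eqref{decay} in all Stolz angles at $\ze$.
\end{thm}

\begin{cor}
Theorem A is false, for each $n$ and $\be$, if $\ga$ is replaced by any smaller
exponent. The exceptional set can then be all of $\T$.
\end{cor}

The idea is to confine the values of $F$, near each boundary point and at each
scale $y$, to an ellipsoid. Its $n$ long semiaxes will be about $y^{-\be}$ and the
product of all its semiaxes about $y^\nu$, so the short one is about $y^\ga$.
Passing to a finer scale shrinks the ellipsoid (Lemma \ref{zoom}). A rapidly
oscillating correction then restores a long axis at the expense of the short one
(Lemma \ref{jump}). The losses do not accumulate, because we keep the Wronskian
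bounded.

Let $\B$ be the closed unit ball of $\C^{n+1}$, and let
$s_0(A)\ge\dots\ge s_n(A)$ be the singular values of a matrix $A$. In the two
lemmas, $C$ depends only on $n$ and on the number $\eps_0$ below.

\begin{lem}\label{zoom}
Let $\Phi:\D\to\B$ be holomorphic and $0<\eta\le\frac14$. There is an invertible
matrix $L$ such that $\Phi(D(0,2\eta))\subset L\B$ and
$$\|L\|\le C,\qquad\|L^{-1}\|\le C\eta^{-n-1},\qquad
|\det L|\le C\eta^\nu\big(|W(\Phi)(0)|+\eta\big).$$
\end{lem}

\begin{proof}
Let $v_i\in\B$ be the Taylor coefficients of $\Phi$, and put
$$L_0=\Big(\sum_{i=0}^n\eta^{2i}v_iv_i^*+\eta^{2n+2}\,\mathrm{Id}\Big)^{1/2}.$$
The ellipsoid $L_0\B$ contains $\eta^{n+1}\B$ and the vectors $\eta^iv_i$,
$i\le n$. So $L=CL_0$ has the required inclusion property and norm bounds. By the
Cauchy--Binet formula, $(\det L_0)^2$ is the sum of the squared moduli of the
maximal minors of $(v_0,\eta v_1,\dots,\eta^nv_n,\eta^{n+1}\mathrm{Id})$. The first
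minor has modulus at most $\eta^\nu|W(\Phi)(0)|$, and the others at most
$\eta^{\nu+1}$.
\end{proof}

The next statement needs some notation. Given positive integers $a$ and $m$, put
$$d=a+8,\qquad Y=m^{-a},\qquad N=m^{a+3},\qquad\varrho=m^{-d}.$$
Given a finite set $S\subset\R$ containing $\pm\frac12$, let
$$\Pi=\{x+iy:\ |x|<\tfrac12,\ \dist(x,S)>\tfrac12m^{-4},\ -\varrho<y<Y\}.$$
For $i=1,2$, let $Z_i$ be the set of those $x\in[-\frac12,\frac12]$ that lie within
$i\cdot m^{-4}$ of $S$ or within $i\cdot m^{-a-7}$ of $(\pi/N)\Z$. Finally, a
\emph{$(t,P)$-matrix} is a matrix obtained from $\diag(1,\dots,1,e^t,e^{-t})$ by
replacing the $n$ zeros in its last row with numbers of modulus at most $Pe^t$.
Its determinant is $1$.

\begin{lem}\label{jump}
Given $\eps_0>0$, there are integers $a\ge5$ and $p\ge1$ such that the following
holds for all large $m$, with $P=m^p$. For each holomorphic $\phi:D(0,2)\to\B$ and
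each $t\in[0,m]$, one can find a set $S$ of at most $C$ points and a holomorphic
map $\wt\phi:\Pi\to\C^{n+1}$ such that
\begin{itemize}
\item[(i)] $|\wt\phi|\le Pe^t$ on $\Pi$, and $|\wt\phi-\phi|\le e^{-m^2}$ where
$y\ge Y/2$;
\item[(ii)] for each $x_0\in[-\frac12,\frac12]\setminus Z_1$, there is a
$(t,P)$-matrix $T$ with $\wt\phi(D(x_0,\varrho))\subset PT\B$;
\item[(iii)] if $|W(\phi)(0)|\ge\eps_0$, then $W(\wt\phi)=W(\phi)$.
\end{itemize}
\end{lem}

\begin{proof}
For $y>-\varrho$, put
$$\om(z)=\exp\Big(\frac{2t}{\pi i}\log
\frac{1+e^{iN(z+i\varrho)}}{1-e^{iN(z+i\varrho)}}\Big),\quad\text{so}\quad
\log|\om|=\frac{2t}\pi\arctan\frac{\sin Nx}{\sinh N(y+\varrho)}.$$
Thus $e^{-t}\le|\om|\le e^t$, and $\om=1+O(me^{-m^3/2})$ for $y\ge Y/2$. On a disk
$D_0=D(x_0,\varrho)$ as in (ii), we have $|\sin Nx|\ge m^{-4}/C$ and
$N(y+\varrho)\le2m^{-5}$. Hence $|\om|\asymp e^{\si t}$ on $D_0$, where $\si=\pm1$
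is the sign of $\sin Nx_0$.

We always set $\wt\phi_i=\phi_i$ for $i\le n-2$. Once (i) is known, (ii) will
follow (for $p$ large enough) from an estimate
\begin{equation}\label{small}
\Big|\wt\phi_n-\sum_{i<n}\alpha_i\wt\phi_i\Big|\le m^Ce^{-t}\quad\text{on }D_0,
\end{equation}
where $|\alpha_{n-1}|\le m^C$ and $|\alpha_i|\le m^Ce^t$ for $i\le n-2$. Indeed, we
then take $(\alpha_0,\dots,\alpha_{n-2},\alpha_{n-1}e^t,e^{-t})$ as the last row of
$T$.

If $|W(\phi)(0)|<\eps_0$, let $S=\{\pm\frac12\}$ and define
$$\wt\phi_{n-1}\pm\wt\phi_n=\om^{\pm1}(\phi_{n-1}\pm\phi_n).$$
Then (i) is clear, and $|\wt\phi_n-\si\wt\phi_{n-1}|\le Ce^{-t}$ on $D_0$.

Now suppose $|W(\phi)(0)|\ge\eps_0$. Put
$$V=W(\phi_0,\dots,\phi_{n-2}),\qquad\cD f=W(\phi_0,\dots,\phi_{n-2},f)/V.$$
(For $n=1$, this means $V=1$ and $\cD f=f$.) The operator $\cD$ is monic of order
$n-1$, and Jacobi's identity reads
\begin{equation}\label{jacobi}
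W(\phi_0,\dots,\phi_{n-2},f,g)=V\cdot W(\cD f,\cD g).
\end{equation}
The maps $\phi$ under consideration form a compact family, and each has linearly
independent components. So $V$, $V\cD\phi_{n-1}$ and $V\cD\phi_n$ range over
compact families of non-null holomorphic functions. They have at most $C$ zeros
in $\{|z|\le\frac32\}$. On $\D$, their moduli are at least $r^C/C$ at points whose
distance from these zeros is at least $r$, for $r\le1$. Let $S$ consist of
$\pm\frac12$ and the real parts of the zeros. Put
$$u=\cD\phi_n,\qquad q=\cD\phi_{n-1}/\cD\phi_n.$$
Then $1/V$, $u$, $q$, $1/q$ and $q'$ are bounded on $\Pi$ by $m^{C_1}$, where the
integer $C_1$ does not depend on $a$. We choose $a=2C_1+5$.

In each of the rectangles that make up $\Pi$, fix a point $z_*$ at height $3Y/4$.
Integrals from $z_*$ will be taken first horizontally, then vertically. Define
$$\wt q(z)=q(z)+\int_{z_*}^zq'\,(\om^{-2}-1).$$
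Since $\wt q\,'\om^2=q'$, we have
\begin{equation}\label{pair}
W(\wt q\om u,\om u)=W(qu,u).
\end{equation}
The horizontal part of the integral is $O(m^Ce^{-m^3/2})$. Where $\sin Nx\ge0$, we
have $|\om|\ge1$, so $|\wt q-q|\le4Ym^{C_1}$ and
\begin{equation}\label{qq}
\tfrac12m^{-C_1}\le|\wt q|\le2m^{C_1}.
\end{equation}
Where $\sin Nx<0$, the modulus $|\om|$ is at most $1$ and increases with $y$, so
$|\wt q|\le m^C|\om|^{-2}$. In both cases, $|\om u|$ and $|\wt q\om u|$ are at most
$m^Ce^t$.

For $n\ge2$, variation of constants provides a right inverse of $\cD$,
$$\cD^{-1}f(z)=\sum_{i\le n-2}\phi_i(z)\int_{z_*}^zk_if,\qquad|k_i|\le m^C,$$
where each $k_i$ is a minor of $V$ divided by $\pm V$. For $n=1$, $\cD^{-1}$ is the
identity. Set
$$\wt\phi_n=\phi_n+\cD^{-1}(\om u-u),\qquad
\wt\phi_{n-1}=\phi_{n-1}+\cD^{-1}(\wt q\om u-qu).$$
The estimates above give (i), while \eqref{jacobi} and \eqref{pair} give (iii).

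It remains to prove \eqref{small}. If $\si=-1$, let $f=\wt\phi_n$; then
$\cD f=\om u$. If $\si=1$, let $f=\wt\phi_n-\wt\phi_{n-1}/\wt q(x_0)$; then
$\cD f=\om u(1-\wt q/\wt q(x_0))$, and $|\wt q\,'|\le m^Ce^{-2t}$ on $D_0$. In view of
\eqref{qq}, in both cases
$$|f|\le m^Ce^t,\qquad|\cD f|\le m^Ce^{-t}\qquad\text{on }D_0.$$
Variation of constants with base point $x_0$ now shows that
$f=\sum_{i\le n-2}\alpha_i\phi_i+O(m^Ce^{-t})$ on $D_0$. Here the $\alpha_i$ solve
the system $\sum_i\alpha_i\phi_i^{(l)}(x_0)=f^{(l)}(x_0)$, $0\le l\le n-2$, whose
determinant is $V(x_0)$. By Cauchy's estimates, $|\alpha_i|\le m^Ce^t$.
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{lower}.}
We assume $\be>0$ until Step 5.

\emph{Step 1: the inductive statement.} Let $C_0\ge1$ be $2^{\nu+1}$ times the
constant of Lemma \ref{zoom}. Take $a,d,p$ from Lemma \ref{jump} with
$\eps_0=1/(2C_0)$. Put $k=p(n+1)+d\nu+1$, and fix an integer $b$ with
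$$b\ge d+2k,\qquad b\be>3p.$$
Finally, put
$$\kappa=(n+1+\be)b,\qquad\rho_m=2\pi(m!)^{-b},\qquad
R_m=m^{-2}\rho_{m-1}^{-\be}.$$
The intervals $[l\rho_m,(l+1)\rho_m)$, $l\in\Z$, are said to be of
\emph{generation $m$}. The center of an interval $I$ is denoted by $x_I$.

We start from a large index $m_0$. Constants may now depend on $n$ and $\be$, but
not on $m$ or $m_0$. A quantity is called \emph{negligible} if it is at most
$\exp(-m^2/2+Cm\log m)$ in modulus.

For $m\ge m_0$, we construct a $\C^{n+1}$-valued $F_m$, which is a holomorphic
function of $e^{iz}$ in the disk $|e^{iz}|<e^{\rho_m}$. We also construct
invertible matrices $A_I$, depending $2\pi$-periodically on the intervals $I$ of
generation $m$. They will satisfy
\begin{gather}
F_m(D(x_I,\rho_m))\subset A_I\B,\label{I1}\\
\|A_I\|\le R_m,\qquad s_i(A_I)\ge m^{-(i+1)\kappa}R_m\quad(0\le i<n),\label{I2}\\
|\det A_I|\le m^k\rho_m^\nu,\label{I3}\\
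|W(F_m)|\le1-1/m\quad\text{on }\R.\label{I4}
\end{gather}
In addition, if $I'\subset I$ are of generations $m$ and $m-1$, then
\begin{equation}\label{I5}
\|A_I^{-1}A_{I'}\|+\|A_{I'}^{-1}A_I\|\le m^C.
\end{equation}

For $m=m_0$, take
$$A_I=\diag(R_m,\dots,R_m,\rho_m^\nu R_m^{-n}),\qquad
F_m=C^{-1}\rho_m^\nu R_m^{-n}(1,e^{iz},\dots,e^{inz})^T.$$
It will follow from \eqref{I5} that $\|A_I^{-1}\|\le e^{Cm\log m}$ in generation
$m$. So negligible vectors remain negligible under $A_I^{-1}$. Also, \eqref{I1},
\eqref{I2} and the maximum principle give $|F_m|\le R_m$ for $y>-\rho_m/2$.

\emph{Step 2: the new matrices.} Suppose generation $m-1$ has been dealt with.
Divide each of its intervals $I$ into intervals $J$ of length $\ell=m^d\rho_m$.
For each $J$, apply Lemma \ref{zoom} to
$$\Phi(z)=A_I^{-1}F_{m-1}(x_J+\tfrac12\rho_{m-1}z),\qquad\eta=2m^{d-b}.$$
Put $B=A_IL$. Multiplying $L$ on the right by a unitary matrix, we may assume that
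$B$ is a unitary matrix times $\diag(s_0,\dots,s_n)$, where $s_i=s_i(B)$. The map
$\phi(z)=B^{-1}F_{m-1}(x_J+\ell z)$ sends $D(0,2)$ into $\B$. Writing
$w=|W(F_{m-1})(x_J)|$, we get from the lemma and \eqref{I3} that
\begin{equation}\label{Delta}
\Delta:=\ell^{-\nu}|\det B|\le C_0(w+m^{d+k-b})\le2C_0,\qquad
|W(\phi)(0)|=w/\Delta.
\end{equation}
Since $m^{b\be}/C\le R_m/R_{m-1}\le m^{b\be}$, the lemma and \eqref{I2} also give
\begin{equation}\label{sB}
P^3s_0\le R_m,\qquad s_i\ge m^{-(i+2)\kappa}R_m\quad(0\le i<n).
\end{equation}
Define $t$ by $P^3s_{n-1}e^t=R_m$. Then $0\le t\le(n+1)\kappa\log m\le m$, so Lemma
\ref{jump} applies to $\phi$ and $t$. We transfer $\wt\phi$, $\phi$, $S$, $\Pi$ and
$Z_i$ to $J$ by the map $z\mapsto x_J+\ell z$, keeping their names.

For an interval $I'\subset J$ of generation $m$, put
$$A_{I'}=2PBT.$$
Here $T$ is given by (ii) at the point $x_{I'}$ if $x_{I'}\notin Z_1$, and is the
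diagonal $(t,P)$-matrix otherwise. Then \eqref{I5} is immediate. Next,
\begin{equation}\label{det}
|\det A_{I'}|=2^{n+1}m^{k-1}\Delta\rho_m^\nu,
\end{equation}
which implies \eqref{I3}. We also have
$$\|A_{I'}\|\le2P\big(s_0+(n+2)Ps_{n-1}e^t\big)\le R_m.$$
Deleting the last row of $\diag(s_0,\dots,s_n)T$ leaves a matrix with singular
values $s_0,\dots,s_{n-2}$ and $s_{n-1}e^t=R_m/P^3$. Deleting a row cannot increase
singular values. Hence $s_0(A_{I'})\ge R_m/P^2$, and
$s_i(A_{I'})\ge\min(R_m/P^2,s_{i-1})$ for $1\le i<n$. Together with \eqref{sB},
this proves \eqref{I2}.

\emph{Step 3: the new function.} Let $Z\subset\R$ be the union of the sets $Z_2$
over all $J$. Its density is $O(m^{-4})$. Let $h_m$ be the periodic outer function
on $\{y>-\rho_m\}$, positive at $i\infty$, whose boundary modulus is $e^{-m^2}$ on
$Z-i\rho_m$ and $1$ elsewhere. Then $|h_m|\le1$, and $h_m=1+O(m^{-2})$ on each
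half-plane $y\ge y_0>0$. Furthermore, $|h_m|\le e^{-m^2/2}$ at the following points,
where $Z-i\rho_m$ has harmonic measure at least $\frac12$:
\begin{itemize}
\item[(a)] the points of $D(x_{I'},\rho_m)$, if $x_{I'}\in Z_1$;
\item[(b)] the points of $\Pi$ with $\dist(x,S)\le m^{-4}\ell$.
\end{itemize}

Choose a smooth $\chi_J:\{y>-\rho_m\}\to[0,1]$ with support in $\Pi$ and with
$|\nabla\chi_J|\le m^C/\ell$. We require that $\chi_J=1$ at the points of $\Pi$
where $\dist(x,S)\ge\frac34m^{-4}\ell$ and $y\le Y\ell/2$. Put
$$G=h_m\Big(F_{m-1}+\sum_J\chi_JB(\wt\phi-\phi)\Big),$$
where $B$, $\phi$ and $\wt\phi$ depend on $J$. By (i) and (b), $\bar\partial G$ is
negligible. View $G$ as a function of $e^{iz}$, and subtract the Cauchy transform
of its $\bar\partial$-derivative. This produces a holomorphic $F_m$ such that
\begin{equation}\label{FG}
F_m-G\ \text{ is negligible on }\{y>-\rho_m\}.
\end{equation}

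We check \eqref{I1} on $D(x_{I'},\rho_m)$, and \eqref{I4} on $I'$. If
$x_{I'}\in Z_1$, then $F_m$ is negligible on this disk by (a), and both properties
follow. Otherwise $G=h_mB\wt\phi$ on the disk, and \eqref{I1} follows from (ii) and
\eqref{FG}. For \eqref{I4} there are then two cases.

If $w/\Delta\ge\eps_0$, then (iii) gives $W(G)=h_m^{n+1}W(F_{m-1})$ on the disk.
On $I'$, the difference $W(F_m)-W(G)$ is negligible, so \eqref{I4} persists.

If $w/\Delta<\eps_0$, then \eqref{Delta} forces $\Delta\le2C_0m^{d+k-b}$. By
\eqref{I1}, Cauchy's estimates and \eqref{det}, on $I'$ we have
$$|W(F_m)|\le C\rho_m^{-\nu}|\det A_{I'}|\le Cm^{d+2k-b-1}\le\tfrac12.$$
The induction is complete.

\emph{Step 4: the limit.} At all stages after the $m$th, the functions $\chi_J$
vanish for $y\ge\rho_m/m$. By \eqref{FG}, the $F_m$ converge locally uniformly on
$\{|e^{iz}|<1\}$ to a holomorphic $F$, and
\begin{equation}\label{tail}
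F-H_mF_m\ \text{ is negligible for }y\ge\rho_m/m,\qquad H_m:=\prod_{l>m}h_l.
\end{equation}
Take $m=m_0$. The Wronskian of $H_mF_m$ at the point $z=i$ has modulus at least
$e^{-Cm\log m}$, so $W(F)(i)\ne0$. Thus the components of $F$ are linearly
independent. Next, \eqref{tail} gives
\begin{equation}\label{growth}
|F|\le R_m+1\le2m^{-2}\rho_{m-1}^{-\be}\qquad(\rho_m\le y<\rho_{m-1}),
\end{equation}
so these components belong to $X_\be$.

Fix $\xi\in\R$, and let $A_m$ be the matrix of the interval of generation $m$ that
contains $\xi$. By \eqref{I2} and \eqref{I3},
$$s_{n-1}(A_m)\ge m^{-C}\rho_m^{-\be},\qquad s_n(A_m)\le m^C\rho_m^\ga.$$
Choose a unit row $\la^m$ with $|\la^mA_m|=s_n(A_m)$. By \eqref{I5},
$|\la^{m+1}A_m|\le m^C\rho_m^\ga$. The component of $\la^{m+1}$ orthogonal to $\la^m$
therefore has length at most $m^C\rho_m^{\ga+\be}$. After multiplication by
unimodular constants, the $\la^m$ converge to a unit row $\la$ with
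$|\la-\la^m|\le m^C\rho_m^{\ga+\be}$. Consequently,
\begin{equation}\label{lam}
|\la A_m|\le m^C\rho_m^\ga.
\end{equation}

Now let $|x-\xi|\le My$, with $y$ small in terms of $M$. Choose $m$ so that
$$\rho_m\le2(M+1)y<\rho_{m-1}.$$
Then \eqref{tail} applies at $z=x+iy$. Also $|z-\xi|<\rho_{m-1}/2$, whence
$F_{m-1}(z)\in A_{m-1}\B$. If $\chi_J(z)\ne0$ at stage $m$, then
$|x-\xi|\le MY\ell<\frac12m^{-4}\ell$, which forces $\xi\in J$. In that case
$B=A_{m-1}L$, and $B(\wt\phi-\phi)(z)\in m^CA_{m-1}\B$ by (i). Combining this with
\eqref{FG}, \eqref{tail} and \eqref{lam}, we obtain
$$|\la F(z)|\le m^C\rho_{m-1}^\ga=O\big(y^\ga\log^c(1/y)\big),$$
where $c$ depends only on $n$ and $\be$. This is \eqref{decay}.

\emph{Step 5: the case $\be=0$.} We return to the disk. For $n=1$, take the
functions $1$ and $z$. For $n\ge2$, let $g_1,\dots,g_n$ be the functions constructed
above with $(n-1,1)$ in place of $(n,\be)$. The corresponding exponent is $\nu-1$.
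By \eqref{growth}, $\int_0^1\max_{|z|=r}|g_j(z)|\,dr<\infty$. Hence $f_0=1$ and the
primitives $f_j(z)=\int_0^zg_j$ are continuous on $\D\cup\T$, and they are linearly
independent. If $\la$ is the row attached to $\ze$, then
$$\sum_{j=1}^n\la_j\big(f_j(z)-f_j(\ze)\big)=\int_\ze^z\sum_{j=1}^n\la_jg_j.$$
Integrating along the segment, we obtain \eqref{decay} with $\ga=\nu$.
\quad\qed

\section{Singular factors: beyond the Hardy--Sobolev spaces}

Let $\cN$ and $\cN^+$ be the Nevanlinna and Smirnov classes; see
\cite[Chapter II]{G}. For a non-null $g\in\cN$, the canonical factorization reads
$$\log|g|=\mathcal P\big[\log|g|\,dm-\si_g\big]+\log|B_g|.$$
Here $\mathcal P$ is the Poisson integral, $m$ is now normalized Lebesgue measure,
$B_g$ is a Blaschke product and $\si_g$ is a real singular measure. The
\emph{singular factor} $S_g$ of $g$ is the singular inner function with measure
$\si_g^+$. For $g\in\cN^+$ this is the usual notion. We put
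$$\cN_n:=\{f:\ f,f',\dots,f^{(n)}\in\cN\}.$$
By the Hardy--Littlewood embeddings (see \cite[Section 4]{D}), this class contains
$H^p_n$ for every $p>0$.

\begin{thm}\label{sing}
Let $f_0,\dots,f_n\in\cN_n$ be linearly independent. There is a singular inner
function $S$ that is divisible by $S_g$ for every nontrivial linear combination
$g$ of the $f_j$'s.
\end{thm}

Interior zeros can be included, as in \cite[Theorem 4.1]{D}. Indeed, a zero of $g$
of multiplicity $l>n$ is a zero of $W=W(F)\in\cN$ of multiplicity at least $l-n$.
So the Blaschke product formed by such zeros divides $B_W^{n+1}$.

The theorem rests on the following lemma. It is known for $g\in H^1_1$ (Caughran
\cite{C}; see also \cite{VS}) and for inner $g$ (Ahern and Clark \cite{AC}). In
\cite{D2}, it is deduced from the latter case when each canonical factor of
$g\in H^\infty$ has its derivative in $\cN^+$. We need no assumption on the separate
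factors.

\begin{lem}\label{inherit}
If $g$ is nonconstant and $g,g'\in\cN$, then $S_g$ divides $S_{g'}$.
\end{lem}

\begin{proof}
Put $\mu=\si_g^+$, $\phi=g'/g$ and $\si=\si_{g'}-\si_g$. If $d\si/d\mu\ge0$
$\mu$-a.e., then $\si_{g'}^+\ge\mu$ and we are done. Otherwise there are a number
$c>1$ and a Borel set $X$ with $m(X)=0<\mu(X)$, on which
$$\si_g=\mu,\qquad\mu/c\le-\si\le c\mu.$$
Let $h=\mathcal P[\mu|_X]$ and $u=-\log|g|$. Further, let
$$q=1+\mathcal P[\tau]-\log|B_gB_{g'}|,$$
where
$$\tau=\big(\big|\log|g|\big|+\big|\log|\phi|\big|\big)\,dm
+(|\si_g|+|\si|)\big|_{\T\setminus X}.$$
Then
\begin{equation}\label{uq}
|u-h|\le q,\qquad h/c-q\le\log|\phi|\le ch+q.
\end{equation}
We shall prove that $h\le Cq$ on $\D$. Passing to greatest harmonic minorants will
then give $\mu|_X\le C(m+\tau)$, which is absurd because $(m+\tau)(X)=0$.

Put $\Lambda=-\log(1-|z|^2)$. Differentiating the factorization of $g$, and applying
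the Schwarz--Pick inequality to $B_g$, we find
$(1-|z|^2)|\phi|\le e^q+2(h+q)$. With \eqref{uq}, this yields
\begin{equation}\label{h1}
h\le C(\Lambda+q).
\end{equation}

Next, fix a smooth $\theta:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on
$[2,\infty)$. Let $A=\max|\theta''|$. For $s\ge1$, consider
$$v=s\theta(u/s)-q-Ae^{(6c+2)s}(1-|z|^2).$$
On the open set $\{v>0\}$ we have $q<s$, and both $u$ and $q$ are harmonic. The
Laplacian of the first term is $s^{-1}\theta''(u/s)|\phi|^2$. It vanishes unless
$s<u<2s$, in which case \eqref{uq} gives $h\le3s$ and $|\phi|\le e^{(3c+1)s}$. So
$\Delta v\ge0$ on $\{v>0\}$, and $v^+$ is a bounded subharmonic function on $\D$.
Moreover $v\le u^+-q\le h$, and $h$ has radial limit $0$ almost everywhere. Hence
$v\le0$ on $\D$.

At a point where $q<\infty$, we use this with
$$s=\min\Big(\frac u2,\ \frac{\Lambda-\log2A}{6c+2}\Big).$$
If $s\ge1$, we get $s\le q+\frac12$; if $s<1$, the same inequality is trivial. Thus
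$\min(u,\Lambda)\le Cq$. In either case, \eqref{uq} or \eqref{h1} shows that
$h\le Cq$.
\end{proof}

\medskip\noindent{\it Proof of Theorem \ref{sing}.}
Choose a singular inner function $S_0$ such that $S_0f_j^{(l)}\in\cN^+$ for all
$j,l\le n$. Let $g=\sum_j\la_jf_j$, with $\la_k\ne0$. If $g$ is a polynomial, then
$S_g$ is constant. Otherwise, repeated use of Lemma \ref{inherit} gives
$\si^+_{g^{(l)}}\ge\si_g^+$ for $l\le n$. Since $S_0g^{(l)}\in\cN^+$, it follows that
$S_0g^{(l)}/S_g\in\cN^+$. We finish as in \cite{D}. Replacing $f_k$ by $g$ multiplies
the Wronskian $W$ by $\la_k$, and so $S_0^{n+1}W/S_g\in\cN^+$. The singular factor of
$S_0^{n+1}W$ is the required $S$.
\quad\qed

\medskip
In particular, the conclusion holds when the $n$th derivatives are bounded. Our
last result shows that no unbounded radial majorant can take the place of a
constant. The conclusion therefore fails in every Lipschitz class of order less
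than $n$.

\begin{prop}
Let $\Theta:[0,1)\to[1,\infty)$ increase to infinity. There is a holomorphic $f$ on
$\D$ with $|f^{(n)}(z)|\le C\Theta(|z|)$, and with $f^{(n-1)}$ continuous up to $\T$,
such that $1,z,\dots,z^{n-1},f$ are linearly independent and violate the conclusion
of Theorem \ref{sing}.
\end{prop}

\begin{proof}
We may assume $\Theta(r)\le\log\frac e{1-r}$. The function
$\Phi(z)=\exp(-2z/(1-z))$ satisfies $\log|\Phi(z)|\le2|z|$. Choose primes
$N_1<N_2<\cdots$ growing so fast that $2\sum_kr^{N_k}\le\log\Theta(r)+C$, and let
$$f^{(n)}(z)=\prod_k\Phi(z^{N_k}).$$
The stated growth, continuity and independence properties are clear.

Let $\ze\ne1$ be an $N_k$th root of unity. For $r$ close to $1$,
$$\log|f^{(n)}(r\ze)|\le-\frac{2r^{N_k}}{1-r^{N_k}}+\log\Theta(r)+C
\le-\frac1{N_k(1-r)}.$$
Subtract from $f$ its Taylor polynomial of degree $n-1$ at $\ze$. The resulting
$g\in H^\infty$ obeys the same radial bound. By the Phragm\'en--Lindel\"of principle,
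$g$ is divisible by the singular inner function with mass $1/(2N_k)$ at $\ze$. The
points $\ze$ are all distinct. A measure dominating all the $\si_g$'s would
therefore have total mass at least $\sum_k(N_k-1)/(2N_k)=\infty$.
\end{proof}

\end{document}
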